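\documentclass[a4paper,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{natbib}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\br}{\mathbf r}
\newcommand{\brt}{\tilde{\mathbf r}}
\newcommand{\bT}{\mathbf T}
\newcommand{\btheta}{\boldsymbol\theta}
\newcommand{\hm}{\widehat m}
\newcommand{\hd}{{\hat\delta}}
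\newcommand{\rd}{\mathrm d}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\modu}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title[Horseshoe orbits without KAM theory]{On the horseshoe motion in the three-body problem: quasi-periodic orbits without KAM theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saturn's moons Janus and Epimetheus share almost the same orbit and trade places every four years, so that a rotating observer sees them draw horseshoes. Niederman, Pousse and Robutel proved that the planar planetary three-body problem has 2-dimensional elliptic invariant tori carrying quasi-periodic motions of this kind. Their proof combines two resonant normal forms with a KAM theorem. We give a short and elementary proof. The tori are obtained by rotating orbits which are periodic in a uniformly rotating frame, and these orbits are found with Gronwall's inequality and Brouwer's fixed point theorem. The argument gives analytic, normally elliptic tori with prescribed frequencies, and it is not confined to a neighborhood of the separatrix of $L_3$.
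\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Two small bodies revolving around a massive one are said to be co-orbital when their mean periods agree. If both orbits are almost circular, the difference of the mean longitudes librates in one of two ways. It may stay on one side of $180^\circ$ and oscillate about an equilateral configuration $L_4$ or $L_5$, as it does for the Trojan asteroids. It may also sweep an arc of more than $312^\circ$ which contains $L_4$, $L_5$ and the collinear configuration $L_3$. This second regime is the horseshoe motion. Janus and Epimetheus are its best known example: the inner moon slowly gains on the outer one, their attraction exchanges the two orbits before any overtaking occurs, and the moons drift apart again.

Horseshoe orbits were predicted by \cite{Brown} in the restricted problem. Integrable models of the libration were later built by \cite{Garfinkel} and \cite{Yoder}, and put in Hamiltonian form for two planets by \cite{RoPo}. Periodic horseshoe orbits have been investigated, largely by numerical means, in the restricted problem \citep{LlOl} and in the general one \citep{BeFaPe}. \cite{CoHa} treated the two moons as a perturbation of two Kepler problems, in the spirit of Poincar\'e's orbits of the first kind, and followed horseshoe motions over long times. Starting from their approximation, \cite{CoPaYa} studied 4-dimensional KAM tori in a regime where the moons have close approaches.

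The result which concerns us here is the main theorem of \cite{NPR}: for all sufficiently small planetary masses, the planar problem has 2-dimensional invariant tori filled with quasi-periodic horseshoe orbits. To our knowledge, theirs is the only proof of this statement. It requires two averaging procedures pushed to exponentially small remainders, complex action-angle variables near a separatrix, the asymptotics of the secular frequencies, and finally the KAM theorem of \cite{Poschel}.

\medskip

We prove the same theorem without any of these tools. The proof rests on three observations.

First, one of the two angles of the tori can be supplied by the rotational symmetry. It is enough to find an orbit which is periodic in a uniformly rotating frame, with a period incommensurable with that of the frame. This problem involves a single divisor.

Second, the same symmetry makes a normal form unnecessary. On circular orbits, the interaction depends on the longitudes only through their difference. After a scaling and a translation of the eccentricity variables, the exact equations are therefore $\cO(\sqrt\eps)$-close to an uncoupled system, where $\eps$ measures the planetary masses.

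Third, six of the eight periodicity conditions can be solved by Brouwer's theorem, with $C^0$ estimates only. The energy and the angular momentum take care of the other two.

Each of these devices has a history. Looking for periodic orbits in a rotating frame, and using first integrals to discard some periodicity conditions, goes back to \citet[Chap.~III]{Poincare}. His continuation of circular orbits requires distinct mean motions, whereas here the mean motions coincide and the period is unbounded as $\eps\to0$. That periodic orbits on a normally elliptic slow manifold survive away from resonances with the fast frequency was shown by \cite{GeLe}, and by \cite{KrWu} for several fast degrees of freedom. We do not use their theorems, but the mechanism is the same, and our translation is the first step of the usual construction of such manifolds. Linear stability is obtained from a definite invariant quadratic form, as in Krein's theory \citep[see][]{Moser}. Our contribution is to combine these ideas into a direct proof which is uniform up to a polynomially small distance from the separatrix.

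\medskip

Section \ref{sec:tori} describes the reference tori and ends with the main result, Theorem \ref{th:main}. Section \ref{sec:notations} fixes the notations. In Section \ref{sec:reduction} we scale the equations and state the two properties of the libration that we need. The tori are constructed in Section \ref{sec:brouwer}, and Section \ref{sec:comments} gathers some comments. The three lemmas and the stability estimate are proved in Appendix \ref{sec:proofs}.

\section{2d co-orbital tori in the planetary problem}
\label{sec:tori}

\subsection{Heliocentric coordinates and Poincar\'e variables}

Let $m_0$ be the central mass, $\eps m_1$ and $\eps m_2$ the planetary masses, and $\upsilon_0>0$ an arbitrary mean motion. We choose the units so that the gravitational constant, $m_0$ and $\upsilon_0$ are all equal to $1$. With $\mu_j=1+\eps m_j$ and $\hm_j=m_j/\mu_j$, the planar problem is governed in canonical heliocentric coordinates by
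\begin{equation}
\label{eq:ham}
\cH=\sum_{j=1,2}\left(\frac{\norm{\brt_j}^2}{2\hm_j}-\frac{\mu_j\hm_j}{\norm{\br_j}}\right)+\eps P,
\qquad
P=\brt_1\cdot\brt_2-\frac{m_1m_2}{\norm{\br_1-\br_2}} .
\end{equation}
If $a_j$, $e_j$, $\lambda_j$, $\varpi_j$ are the semi-major axis, eccentricity, mean longitude and longitude of pericenter of planet $j$, Poincar\'e's variables are $\lambda_j$ and
\[
\Lambda_j=\hm_j\sqrt{\mu_ja_j},\qquad x_j=\sqrt{\Lambda_j}\,\sqrt{1-\sqrt{1-e_j^2}}\;e^{i\varpi_j}.
\]
We use the following classical facts \citep[see][]{LaRo}. The variables $(\Lambda_j,\lambda_j,\re x_j,\im x_j)$ are real-analytic coordinates near the direct circular orbits, and they depend analytically on the masses. The symplectic form, the Hamiltonian and the angular momentum are
\begin{equation}
\label{eq:poincare}
\begin{gathered}
\Omega=\sum_j\left(\rd\Lambda_j\wedge\rd\lambda_j-i\,\rd x_j\wedge\rd\bar x_j\right),\qquad
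\cH=-\sum_j\frac{\Lambda_{j,0}^3}{2\Lambda_j^2}+\eps P,\\
\cC=\sum_j\left(\Lambda_j-\modu{x_j}^2\right),\qquad\text{where }\Lambda_{j,0}=\hm_j\mu_j^{2/3}=m_j+\cO(\eps).
\end{gathered}
\end{equation}
The flow of $\cC$ is the rotation $R_\alpha:(\Lambda_j,\lambda_j,x_j)\mapsto(\Lambda_j,\lambda_j+\alpha,e^{i\alpha}x_j)$. It commutes with the flow $\Phi_t$ of $\cH$.

\subsection{Semi-fast dynamics and reference tori}

Put $m=m_1+m_2$ and $\kappa=m_1/m$. The usual model for the libration of $\zeta=\lambda_1-\lambda_2\in\,]0,2\pi[$ is the Hamiltonian $-AZ^2+\eps B\cF(\zeta)$, where $Z$ is conjugate to $\zeta$ and
\[
A=\frac{3m}{2m_1m_2},\qquad B=\frac32m_1m_2,\qquad
\cF(\zeta)=\frac23\left(\cos\zeta-\frac1{2\sin(\zeta/2)}\right).
\]
The level $-\eps B$ is the separatrix of the point $L_3$, located at $\zeta=\pi$. For $\delta>0$, the level $-\eps B(1+\delta)$ is a closed horseshoe orbit surrounding it. We call $T_\delta$ its period, set $\nu_\delta=2\pi/T_\delta$, and write it as
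\[
\zeta=F_\delta(\nu_\delta t),\qquad Z=\sqrt\eps\,G_\delta(\nu_\delta t)=-\frac{\nu_\delta}{2A}F'_\delta(\nu_\delta t).
\]
The origin of time is fixed by $F_\delta(0)=\pi/3$ and $F'_\delta(0)>0$. Consider the parametrization, by $\btheta=(\theta_1,\theta_2)\in\TT^2$,
\begin{equation}
\label{eq:tori}
\left\{\quad
\begin{aligned}
\lambda_1&=\theta_2+(1-\kappa)F_\delta(\theta_1)+f_1(\btheta),&\qquad
\Lambda_1&=\Lambda_{1,0}+\sqrt\eps\,G_\delta(\theta_1)+f_3(\btheta),\\
\lambda_2&=\theta_2-\kappa F_\delta(\theta_1)+f_2(\btheta),&
\Lambda_2&=\Lambda_{2,0}-\sqrt\eps\,G_\delta(\theta_1)+f_4(\btheta),\\
(x_1,x_2)&=f_5(\btheta).
\end{aligned}\right.
\end{equation}
When all the $f_k$ vanish, it describes the \emph{2d co-orbital tori} of \cite{NPR}.

\subsection{2d tori of the three-body problem}

An isotropic invariant 2-torus has a symplectic normal bundle, whose fiber is the $\Omega$-orthogonal of the tangent plane divided by this plane. The torus is \emph{normally elliptic} if, in some analytic symplectic frame of this bundle, the linearized flow is that of two harmonic oscillators with constant frequencies.

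\begin{theorem}
\label{th:main}
Let $m_1,m_2>0$ and $\delta_0\geq1$. There are $\eps_*>0$ and $C>0$ such that the following holds for every $0<\eps<\eps_*$. To each $\delta$ in the set
\[
\cA_\eps=\left\{\delta\in[\eps^{1/20},\delta_0]\ :\ \modu{\sin T_\delta}\geq\eps^{1/20}\right\}
\]
corresponds a real-analytic embedding $\bT_\delta$ of $\TT^2$ into the phase space, with these properties.
\begin{enumerate}
\item The torus is invariant: $\Phi_t(\bT_\delta(\theta_1,\theta_2))=\bT_\delta(\theta_1+\nu_\delta t,\theta_2+t)$.
\item It is given by \eqref{eq:tori} with, in the supremum norm,
\[
\norm{f_1},\norm{f_2}\leq C\frac{\sqrt\eps}{\delta^{5}}\leq C\eps^{1/4},\qquad
\norm{f_3},\norm{f_4}\leq C\frac{\eps}{\delta^{5}}\leq C\eps^{3/4},\qquad
\norm{f_5}\leq C\eps^{9/10}.
\]
\item It is normally elliptic.
\end{enumerate}
Moreover, in every interval $[\delta^*,2\delta^*]\subset[\eps^{1/20},\delta_0]$, the values $\delta\in\cA_\eps$ for which $\nu_\delta$ is irrational have relative measure at least $1-C\eps^{1/20}\modu{\ln\eps}$.
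\end{theorem}

The union of the tori with irrational $\nu_\delta$ is an invariant set made of smooth quasi-periodic 2-tori, $C^0$-close to the co-orbital ones. This is Theorem 2.1 of \cite{NPR}. In that paper $\delta$ is of order $\eps^{\hat q}$ with $\hat q<1/165$, which falls within our range. The three errors are bounded there by $\eps^{\gamma_1}$, $\eps^{\gamma_2}$, $\eps^{\gamma_3}$ for some $7/40<\gamma_1<\gamma_2<\gamma_3<3/4$, which follows from (2). Restoring the arbitrary mean motion $\upsilon_0$ gives the family its second parameter.

\section{Notations}
\label{sec:notations}

The letters $C$ and $c$ stand for positive constants which depend only on $m_1$, $m_2$ and $\delta_0$, and may change from line to line. We write $a=\cO(b)$ for $\modu a\leq Cb$, and $\eps$ is always assumed small enough in terms of such constants. On $\CC^2$ we use the Hermitian norm, and on $\RR^2$ and on products the maximum norm. We introduce the small parameter and the slow time
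\[
\eta=\sqrt{2AB\eps}=3\sqrt{m\eps/2},\qquad \tau=\eta t .
\]
A dot is a derivative with respect to $t$. For a trajectory, a prime is a derivative with respect to $\tau$.

\section{Reduction of the equations of motion}
\label{sec:reduction}

\subsection{The mechanical system}

In the slow time, and with $Z=-\eta p/(2A)$, the libration model no longer depends on $\eps$. For $u=(\zeta,p)$ it reads
\[
u'=f(u)=\left(p,-V'(\zeta)\right),\qquad V=-1-\cF .
\]
In terms of $D=2\sin(\zeta/2)$,
\begin{equation}
\label{eq:V}
V=\frac{2}{3D}+\frac{D^2}{3}-\frac53=-\frac23+\frac{(D-1)^2(D+2)}{3D}.
\end{equation}
Thus $V$ is symmetric about $\pi$. It decreases from $+\infty$ to $-2/3$ on $]0,\pi/3]$ and increases to $0$ on $[\pi/3,\pi]$, with $V''(\pi)=-7/12$. The horseshoe orbit of parameter $\delta$ is the solution $u_\delta=(\zeta_\delta,p_\delta)$ with
\[
\tfrac12p_\delta^2+V(\zeta_\delta)=\delta,\qquad u_\delta(0)=\left(\pi/3,\sqrt{2\delta+4/3}\right),
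\]
and its period is $\cT(\delta)=\eta T_\delta$.

\begin{lemma}[Semi-fast Period]
\label{lem:period}
The function $\cT$ is continuous, and for $0<\delta\leq\tilde\delta\leq2\delta_0$,
\[
\cT(\delta)-\cT(\tilde\delta)\geq c\ln(\tilde\delta/\delta),\qquad
c\leq\cT(\delta)\leq2\sqrt2\,\modu{\ln\delta}+C .
\]
\end{lemma}

Fix a compact rectangle $\cU\subset\,]0,2\pi[\,\times\RR$ whose interior contains the closure of the union of the orbits $u_\delta$, $0<\delta\leq2\delta_0$. Then fix $d\in\,]0,1[$, smaller than the distance from this union to $\partial\cU$, and such that
\begin{equation}
\label{eq:d}
\modu{V''(\zeta)}\leq1\quad\text{and}\quad-V(\zeta)\geq\tfrac14(\zeta-\pi)^2\qquad\text{for }\modu{\zeta-\pi}\leq2d.
\end{equation}
The quantity
\[
\ell_\delta(\tau)=\max\Big(1,\max_{\modu{\zeta-\zeta_\delta(\tau)}\leq d}\modu{V''(\zeta)}\Big)
\]
bounds the norm of $\rd f$ within distance $d$ of $u_\delta(\tau)$.

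\begin{lemma}[Growth of the Errors]
\label{lem:growth}
Let $0<\delta\leq2\delta_0$ and $\rho>0$. Let $\xi$ and $u$ be $C^1$ curves, in $\RR^2$ and $\cU$ respectively, defined on $[0,\tau_1]$ with $\tau_1\leq\cT(\delta)+1$.
\begin{enumerate}
\item[(a)] If $\modu{\xi(0)}\leq\rho$ and $\modu{\xi'}\leq\ell_\delta\modu\xi+\rho$, then $\modu\xi\leq C\rho\delta^{-3}$.
\item[(b)] If $\modu{u(0)-u_\delta(0)}\leq\rho$, $\modu{u'-f(u)}\leq\rho$ and $\rho\delta^{-3}\leq c$, then $\modu{u-u_\delta}\leq C\rho\delta^{-3}$.
\end{enumerate}
\end{lemma}

\subsection{The scaled three-body problem}

We define a fast angle $\varphi$ and two actions $I_1$, $I_2$ by
\begin{equation}
\label{eq:linear}
\begin{aligned}
\lambda_1&=\varphi+(1-\kappa)\zeta,&\qquad\Lambda_1&=\Lambda_{1,0}+I_1+\kappa I_2,\\
\lambda_2&=\varphi-\kappa\zeta,&\Lambda_2&=\Lambda_{2,0}-I_1+(1-\kappa)I_2 .
\end{aligned}
\end{equation}
Then $\sum\rd\Lambda_j\wedge\rd\lambda_j=\rd I_1\wedge\rd\zeta+\rd I_2\wedge\rd\varphi$ and, with $x=(x_1,x_2)$,
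\begin{equation}
\label{eq:C}
\cC=\Lambda_{1,0}+\Lambda_{2,0}+I_2-\modu x^2 .
\end{equation}
Next we set
\begin{equation}
\label{eq:scaling}
I_1=-\frac{\eta}{2A}\,p,\qquad I_2=-\frac{m\eta}{3}\,s,\qquad x=\eta w-i\eta^2e^{i\varphi}g(\zeta),
\end{equation}
where $g:\,]0,2\pi[\,\to\CC^2$ is given by the next lemma. In the coordinates $(u,\varphi,s,w)$, the rotation $R_\alpha$ adds $\alpha$ to $\varphi$ and multiplies $w$ by $e^{i\alpha}$. We work in the compact set
\[
\cK=\left\{u\in\cU,\ \varphi\in\TT,\ \modu s\leq1,\ \modu w\leq1\right\}.
\]

\begin{lemma}[Scaled Equations]
\label{lem:equations}
There is an analytic function $g$, independent of $\eps$, such that on $\cK$ the equations of motion of $\cH$ are
\begin{equation}
\label{eq:system}
u'=f(u)+\cO(\eta),\qquad\varphi'=\frac1\eta+s+\cO(\eta),\qquad s'=\cO(\eta),\qquad w'=\cO(\eta).
\end{equation}
The first derivatives of the remainders with respect to $(u,\varphi,s,w)$ are also $\cO(\eta)$.
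\end{lemma}

\section{Application of Brouwer's fixed point theorem}
\label{sec:brouwer}

We now prove Theorem \ref{th:main}. Fix $\delta\in\cA_\eps$, and abbreviate $T=T_\delta$, $\nu=\nu_\delta$ and $\cT=\cT(\delta)=\eta T$. By the definition of $\cA_\eps$ and Lemma \ref{lem:period},
\begin{equation}
\label{eq:sizes}
\delta^{-1}\leq\eps^{-1/20},\qquad
\modu{e^{iT}-1}\geq\eps^{1/20},\qquad
\cT\leq C\eps^{-1/20},\qquad\cT^2\leq C\delta^{-3}.
\end{equation}
Our aim is to find a point $q_0$ such that $\Phi_T(q_0)=R_T(q_0)$.

\subsection{Six periodicity conditions}

The unknowns range over the compact convex set
\[
\cB=\left\{(\sigma,s_0,w_0)\in\RR\times\RR\times\CC^2\ :\ \modu\sigma,\modu{s_0},\modu{w_0}\leq\eps^{1/4}\right\}.
\]
The first one selects a neighboring horseshoe orbit through its period. By Lemma \ref{lem:period}, there is a unique $\hd\in[\delta/2,2\delta]$, depending continuously on $\sigma$, such that
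\begin{equation}
\label{eq:hd}
\cT(\hd)=\cT-\sigma,\qquad\text{and one has}\qquad\vert\hd-\delta\vert\leq C\delta\modu\sigma .
\end{equation}
Consider the solution of \eqref{eq:system} issued from the point $q_0$ with coordinates
\[
u(0)=u_\hd(0)=(\pi/3,p_0),\qquad\varphi(0)=0,\qquad s(0)=s_0,\qquad w(0)=w_0 ,
\]
and lift $\varphi$ to $\RR$. Note that $p_0\geq\sqrt{4/3}>1$. As long as $\tau\leq\cT$ and the solution stays in $\cK$, Lemma \ref{lem:growth}(b) and a direct integration give
\begin{equation}
\label{eq:apriori}
\modu{u-u_\hd}\leq C\eta\delta^{-3},\qquad
\modu{s-s_0}+\modu{w-w_0}\leq C\eta\cT,\qquad
\modu{\varphi-\tau/\eta-s_0\tau}\leq C\eta\cT^2 .
\end{equation}
By \eqref{eq:sizes}, these bounds keep the solution in the interior of $\cK$. Hence they hold on all of $[0,\cT]$. Since $u_\hd(\cT)=u_\hd(\sigma)$ and $\sigma^2\leq C\eta$, we obtain in particular
\begin{equation}
\label{eq:end}
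\zeta(\cT)=\pi/3+p_0\sigma+\cO(\eta\delta^{-3}),\qquad p(\cT)=p_0+\cO(\eps^{1/4})>1 .
\end{equation}

Define a continuous map on $\cB$ by
\[
\Psi(\sigma,s_0,w_0)=\left(\sigma-\frac{\zeta(\cT)-\pi/3}{p_0},\quad s_0-\frac{\varphi(\cT)-T}{\cT},\quad\frac{w(\cT)-w_0}{e^{iT}-1}\right).
\]
According to \eqref{eq:sizes}, \eqref{eq:apriori} and \eqref{eq:end}, its three components are respectively
\begin{equation}
\label{eq:components}
\cO(\eta\delta^{-3})=\cO(\eps^{7/20}),\qquad
\cO(\eta\cT)=\cO(\eps^{9/20}),\qquad
\cO(\eta\cT\eps^{-1/20})=\cO(\eps^{2/5}).
\end{equation}
Thus $\Psi(\cB)\subset\cB$. By Brouwer's theorem, a continuous self-map of a nonempty compact convex subset of $\RR^6$ has a fixed point. From now on $(\sigma,s_0,w_0)$ is a fixed point of $\Psi$, which means that
\begin{equation}
\label{eq:six}
\zeta(\cT)=\zeta(0),\qquad\varphi(\cT)=\varphi(0)+T,\qquad w(\cT)=e^{iT}w(0).
\end{equation}

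\subsection{The two remaining conditions}

By \eqref{eq:six}, the points $q_0$ and $q_1=R_{-T}\Phi_T(q_0)$ have the same $\zeta$, $\varphi$ and $w$, hence the same $x$. They also have the same angular momentum, so \eqref{eq:C} shows that they have the same $I_2$. They can therefore differ only by $I_1$. By \eqref{eq:end} we have $p>1$ on the segment which joins them, and there
\[
\partial_{I_1}\cH=\dot\zeta=\eta\left(p+\cO(\eta)\right)>0 .
\]
As $\cH(q_0)=\cH(q_1)$, we conclude that $q_1=q_0$, that is,
\begin{equation}
\label{eq:periodic}
\Phi_T(q_0)=R_T(q_0).
\end{equation}

\subsection{The invariant torus}

Set
\[
\bT_\delta(\theta_1,\theta_2)=R_{\theta_2-t}\,\Phi_t(q_0),\qquad t=\theta_1/\nu .
\]
This map is real-analytic. It is $2\pi$-periodic in both angles by \eqref{eq:periodic}, and it satisfies (1) because the two flows commute.

A fixed point of $\Psi$ obeys the bounds \eqref{eq:components}. In view of \eqref{eq:hd}, this gives $\modu{u(0)-u_\delta(0)}\leq C\eta\delta^{-2}$. Applying Lemma \ref{lem:growth}(b) with $\rho=C\eta\delta^{-2}$, together with \eqref{eq:apriori} and \eqref{eq:scaling}, we find on $[0,\cT]$
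\begin{equation}
\label{eq:final}
\modu{u-u_\delta}\leq C\eta\delta^{-5},\qquad
\modu{\varphi-t}\leq C\eta\cT^2,\qquad
\modu{I_2}\leq C\eps\cT,\qquad
\modu x\leq C\eps^{9/10}.
\end{equation}
For $\tau=\eta\theta_1/\nu$, we have $F_\delta(\theta_1)=\zeta_\delta(\tau)$ and $\sqrt\eps\,G_\delta(\theta_1)=-\eta p_\delta(\tau)/(2A)$. The fast angle of $\bT_\delta(\btheta)$ is $\theta_2+\varphi(\tau)-t$. Inserting \eqref{eq:final} in \eqref{eq:linear} and using \eqref{eq:sizes} proves (2).

Let us check that $\bT_\delta$ is an embedding. It is the orbit map of an action of $\TT^2$, so it suffices to show that $q_0$ has trivial stabilizer. Suppose that $\bT_\delta(\btheta)=q_0$ with $\modu{\theta_1}\leq\pi$. The function $u$ is $\cT$-periodic, and $u(\tau)=u(0)$ for $\tau=\eta\theta_1/\nu\in[-\cT/2,\cT/2]$. By \eqref{eq:final}, $u_\delta(\tau)$ is then $\cO(\eps^{1/4})$-close to $u_\delta(0)$. Near that point the level curve is a graph over $\zeta$, traversed once per period with $\zeta_\delta'>1$. Hence $\tau=\cO(\eps^{1/4})$. For such times $\zeta$ is strictly increasing, so $\tau=0$, and then $\theta_2=0$ modulo $2\pi$.

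\subsection{The normal directions}

Let $E_0$ be the tangent plane to the torus at $q_0$. It is spanned by the Hamiltonian vector fields of $\cH$ and $\cC$, and it is contained in its $\Omega$-orthogonal $E=\ker\rd\cH\cap\ker\rd\cC$. The differential $M$ of $R_{-T}\circ\Phi_T$ at $q_0$ is symplectic, is the identity on $E_0$, and preserves $E$. Consequently the quadratic form
\[
Q(v)=\Omega(v,Mv)
\]
descends to the 4-dimensional normal space $N=E/E_0$, and it is invariant under $M$.

\begin{proposition}[Linear Stability]
\label{prop:definite}
The form $Q$ is definite on $N$.
\end{proposition}

Thus $M$ acts on $N$ as a symplectic map which is diagonalizable over $\CC$ and has its eigenvalues on the unit circle. In a suitable symplectic basis it is a product of two plane rotations, so that $M=e^{TL}$ on $N$, where $L$ is the matrix of two harmonic oscillators. The frame $\rd(R_{\theta_2-t}\Phi_t)(q_0)\circ e^{-tL}$, with $t=\theta_1/\nu$, is $2\pi$-periodic in both angles, and it reduces the normal linearized flow to $e^{tL}$. This proves (3).

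\subsection{Measure of the admissible parameters}

By Lemma \ref{lem:period}, when $\delta$ and $\tilde\delta$ lie in $[\delta^*,2\delta^*]\subset[\eps^{1/20},\delta_0]$,
\[
0<T_\delta\leq\frac{C\modu{\ln\eps}}{\eta},\qquad
\modu{T_\delta-T_{\tilde\delta}}\geq\frac{c\,\vert\delta-\tilde\delta\vert}{\eta\delta^*}.
\]
The inequality $\modu{\sin T_\delta}<\eps^{1/20}$ confines $T_\delta$ to at most $C\modu{\ln\eps}/\eta$ intervals of length at most $\pi\eps^{1/20}$. Each of them removes a set of $\delta$ of measure at most $C\eps^{1/20}\eta\delta^*$. Finally $\delta\mapsto\nu_\delta$ is injective, so $\nu_\delta$ is rational for only countably many $\delta$. This completes the proof of Theorem \ref{th:main}. \qed

\section{Extensions and comments}
\label{sec:comments}

Since $\delta_0$ is arbitrary, Theorem \ref{th:main} reaches horseshoe orbits at a finite distance from the separatrix, a direction suggested at the end of \cite{NPR}. The threshold $\eps_*$ is not explicit, however, so nothing is claimed for the actual masses of Janus and Epimetheus. We have not tried to optimize the exponent $1/20$.

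The condition on $\sin T_\delta$ replaces the Melnikov conditions of KAM theory. The existence proof only uses that $T_\delta$ stays away from $2\pi\mathbb Z$. The odd multiples of $\pi$ are excluded for the sake of stability.

Brouwer's theorem says nothing about the dependence on the parameters, but this can be recovered afterwards. Since $Q$ is definite, $1$ is not an eigenvalue of $M$ on $N$. By the implicit function theorem, applied to the return map of the problem reduced by rotations, each of our tori lies in a local analytic family parametrized by the energy and the angular momentum.

The normal forms of \cite{NPR} yield information beyond their main theorem, namely the asymptotics of the two secular frequencies and the long-time behavior of nearby eccentric orbits. We do not recover it. Likewise, the method gives no access to Lagrangian tori, for which small divisors cannot be removed by the symmetry.

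\appendix

\section{Proofs}
\label{sec:proofs}

\subsection{Lemma \ref{lem:period}: Semi-fast Period}

Let $\zeta_\delta^{\min}<\pi/3$ be the turning point. By symmetry $\cT=4(\cT_-+\cT_+)$, where
\[
\cT_-(\delta)=\int_{\zeta_\delta^{\min}}^{\pi/3}\frac{\rd\zeta}{\sqrt{2(\delta-V)}},\qquad
\cT_+(\delta)=\int_{\pi/3}^{\pi}\frac{\rd\zeta}{\sqrt{2(\delta-V)}} .
\]

For $\cT_-$ we use a classical substitution \citep[see][]{Chicone}. On $]0,\pi/3]$ we have $D\leq1$, and \eqref{eq:V} gives
\[
W:=\sqrt{V+2/3}=(1-D)\sqrt{(1+2/D)/3}.
\]
Both factors are nonnegative, decreasing and convex in $D$, hence so is their product. As $D$ is increasing and concave in $\zeta$, the function $W$ is decreasing and convex in $\zeta$. Thus $\modu{\rd W/\rd\zeta}=h(W)$ with $h$ continuous and nondecreasing, and $h(0)=\sqrt3/2$. Setting $W=\sqrt{\delta+2/3}\,\sin\alpha$, we get
\[
\cT_-(\delta)=\frac1{\sqrt2}\int_0^{\pi/2}\frac{\rd\alpha}{h\big(\sqrt{\delta+2/3}\,\sin\alpha\big)} .
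\]
So $\cT_-$ is continuous, nonincreasing and bounded.

Next, $0\leq-V\leq C(\pi-\zeta)^2$ on $[\pi/3,\pi]$. Keeping only the part $\pi-\zeta\leq\sqrt{\delta/(2\delta_0)}$ of the integral, we find
\[
-\frac{\rd\cT_+}{\rd\delta}=\int_{\pi/3}^\pi\frac{\rd\zeta}{(2\delta-2V)^{3/2}}\geq\frac c\delta .
\]
This proves the first inequality of the lemma, and also $\cT(\delta)\geq\cT(2\delta_0)>0$.

Finally $-V\geq c$ on $[\pi/3,\pi-d]$. Together with the bound on $\cT_-$, this shows that
\begin{equation}
\label{eq:outside}
\text{in one period, $u_\delta$ spends a time at most $C$ in the region $\modu{\zeta-\pi}\geq d$.}
\end{equation}
By \eqref{eq:d}, the remaining time is at most
\[
4\int_0^d\frac{\rd r}{\sqrt{2\delta+r^2/2}}=4\sqrt2\,\arcsinh\frac{d}{2\sqrt\delta}\leq2\sqrt2\,\modu{\ln\delta}+C .
\]

\subsection{Lemma \ref{lem:growth}: Growth of the Errors}

We always have $\ell_\delta\leq C$, and \eqref{eq:d} gives $\ell_\delta(\tau)=1$ when $\modu{\zeta_\delta(\tau)-\pi}\leq d$. Hence \eqref{eq:outside} implies $\int_0^{\tau_1}\ell_\delta\leq\cT(\delta)+C$. Under the assumptions of (a), Gronwall's inequality and Lemma \ref{lem:period} yield
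\[
\modu\xi\leq\rho\,(2+\cT(\delta))\,e^{\cT(\delta)+C}\leq C\rho\delta^{-3},
\]
because $2\sqrt2<3$.

For (b), put $\xi=u-u_\delta$. As long as $\modu\xi\leq d$, the mean value theorem shows that (a) applies, so $\modu\xi\leq C\rho\delta^{-3}$. If $\rho\delta^{-3}$ is small enough, this bound is less than $d$, and it therefore holds on the whole interval.

\subsection{Lemma \ref{lem:equations}: Scaled Equations}

The perturbation is invariant under rotations, so it can be written
\[
P=\cP(I_1,I_2,\zeta,z;\eps)\qquad\text{with }z=e^{-i\varphi}x .
\]
The function $\cP$ is real-analytic near the points where $I_1=I_2=\eps=0$, $z=0$ and $\zeta\in\,]0,2\pi[$. At such a point, identifying the plane with $\CC$, we have $\br_j=e^{i\lambda_j}$ and $\brt_j=im_je^{i\lambda_j}$. Thus \eqref{eq:ham} gives
\[
\cP(0,0,\zeta,0;0)=m_1m_2\left(\cos\zeta-1/D\right)=B\cF(\zeta).
\]
We define
\[
g_j(\zeta)=-\frac{i}{2AB}\,\partial_{\bar z_j}\cP(0,0,\zeta,0;0).
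\]
After the substitution \eqref{eq:scaling} and $\eps=\eta^2/(2AB)$, the right-hand sides of Hamilton's equations are analytic in $(u,\varphi,s,w,\eta)$ near $\cK\times\{0\}$. Each term $\cO(\eta^k)$ below is $\eta^k$ times such an analytic function, which will justify the claim about the derivatives.

By \eqref{eq:linear} and \eqref{eq:scaling},
\[
\Lambda_1-\Lambda_{1,0}=-\frac{m_1\eta}3\big(s+(1-\kappa)p\big),\qquad
\Lambda_2-\Lambda_{2,0}=-\frac{m_2\eta}3\big(s-\kappa p\big).
\]
Since $\dot\lambda_j=(\Lambda_{j,0}/\Lambda_j)^3+\cO(\eta^2)=1-3(\Lambda_j-\Lambda_{j,0})/m_j+\cO(\eta^2)$, we obtain
\[
\dot\zeta=\eta p+\cO(\eta^2),\qquad\dot\varphi=1+\eta s+\cO(\eta^2).
\]
The derivative $\partial_\varphi P$ vanishes for $x=0$, so the other equations read
\begin{gather*}
\dot I_1=-\eps\,\partial_\zeta P=-\eps B\cF'(\zeta)+\cO(\eta^3),\qquad
\dot I_2=-\eps\,\partial_\varphi P=\cO(\eta^3),\\
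\dot x=-i\eps\,\partial_{\bar x}P=\eta^2e^{i\varphi}g(\zeta)+\cO(\eta^3).
\end{gather*}
The first two give $p'=-V'(\zeta)+\cO(\eta)$ and $s'=\cO(\eta)$. From $w=x/\eta+i\eta e^{i\varphi}g(\zeta)$ and the third one,
\[
w'=e^{i\varphi}g(\zeta)\,(1-\dot\varphi)+i\eta e^{i\varphi}g'(\zeta)\,\zeta'+\cO(\eta)=\cO(\eta).
\]

\subsection{Proposition \ref{prop:definite}: Linear Stability}

Subscripts denote the components of a tangent vector. At $q_0$, the map $(\rd\zeta,\rd\varphi)$ sends the Hamiltonian vector fields of $\cC$ and $\cH$ to $(0,1)$ and $(\dot\zeta,\dot\varphi)$, with $\dot\zeta\geq\eta$. Hence each class in $N$ has a representative $v\in E$ with $v_\zeta=v_\varphi=0$, and then $v_x=\eta v_w$. The conditions $\rd\cC(v)=\rd\cH(v)=0$ read
\[
v_{I_2}=2\re\sum_j\bar x_jv_{x_j},\qquad
\dot\zeta\,v_{I_1}+\dot\varphi\,v_{I_2}=\cO(\eps\modu{v_x}).
\]
With the bound $\modu x\leq C\eps^{9/10}$ of \eqref{eq:final}, they give
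\[
\modu{v_s}\leq C\eps^{9/10}\modu{v_w},\qquad\modu{v_p}\leq C\eps^{2/5}\modu{v_w}.
\]
For a nonzero class we may thus assume $\modu{v_w}=1$.

Let $\xi(\tau)$ be the solution of the variational equation of \eqref{eq:system} along our orbit, with $\xi(0)=v$. By \eqref{eq:final}, the orbit is within distance $d$ of $u_\delta$. As long as $\modu\xi\leq2$, Lemma \ref{lem:equations} gives
\[
\modu{\xi_u'}\leq\ell_\delta\modu{\xi_u}+C\eta,\qquad
\modu{\xi_\varphi'}\leq\modu{\xi_s}+C\eta,\qquad
\modu{\xi_s'}+\modu{\xi_w'}\leq C\eta .
\]
By Lemma \ref{lem:growth}(a) and integration, we deduce
\[
\modu{\xi_u}\leq C\eps^{2/5}\delta^{-3}\leq C\eps^{1/4},\qquad
\modu{\xi_\varphi}\leq C\eta\cT^2,\qquad
\modu{\xi_s}+\modu{\xi_w-v_w}\leq C\eta\cT .
\]
These bounds imply $\modu\xi<2$, so they hold up to $\tau=\cT$. Applying $R_{-T}$ and using \eqref{eq:scaling}, we get
\[
(Mv)_\zeta=\cO(\eps^{1/4}),\qquad(Mv)_\varphi=\cO(\eps^{1/4}),\qquad
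(Mv)_x=\eta\left(e^{-iT}v_w+\cO(\eta\cT)\right).
\]
Since $v_\zeta=v_\varphi=0$, the expression \eqref{eq:poincare} of $\Omega$ leads to
\begin{align*}
Q(v)&=v_{I_1}(Mv)_\zeta+v_{I_2}(Mv)_\varphi-2\im\sum_j\bar v_{x_j}(Mv)_{x_j}\\
&=\cO\big(\eta\,\eps^{2/5}\eps^{1/4}\big)+2\eta^2\big(\sin T+\cO(\eta\cT)\big)
=2\eta^2\big(\sin T+\cO(\eps^{3/20})\big).
\end{align*}
As $\modu{\sin T}\geq\eps^{1/20}$, the form $Q$ has the sign of $\sin T$ on every nonzero class.

\end{document}
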